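# Heating floor and optimal trap shaping in optical-lattice loading

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heating during the turn-on of an optical lattice limits the temperatures reached with cold atoms. Simulations of small trapped gases traced most of it to density redistribution, and reduced it by tuning the trap frequency. We treat the continuum model of those simulations rigorously for large atom number $N$. At any repulsion, a ramp of duration $t_R\ll N$ leaves an excess energy per atom bounded below by the mismatch of the initial and final density profiles. For a deep Mott insulator, no harmonic protocol brings it below $12/\pi^2-1\approx21.6\%$ of the trap energy. An anharmonic trap and an inverse-cube ramp remove this floor. For impenetrable bosons the heating then falls as $1/t_R$, independently of $N$, which is optimal among monotone ramps. At finite coupling $g$ it can be reduced to $O(g^{-1/6})$.

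## I. Introduction

Many phases sought in optical-lattice experiments appear only at very low energies, and the loading of the lattice is one obstacle to reaching them. The ramp cannot be stretched at will, because light scattering heats the gas. It therefore matters how the required ramp time grows with the size of the cloud.

Slow mass transport has been observed [3] and studied in single-band models [4,5], where local observables equilibrate much faster than the density profile. Dolfi et al. [1] simulated the whole loading of a one-dimensional Bose gas in the continuum. They identified density redistribution as the dominant source of heating, and gained more than an order of magnitude by interpolating the frequency of a harmonic trap. They also suggested anharmonic traps as a further improvement. Soni et al. [2] gained a factor of about 50 for fermions, and also tuned the interaction. In a recent experiment, redistribution was argued to be unimportant because the equilibrium profile barely changes [6].

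The trapped simulations of Refs. [1,2] involve at most 20 atoms. The shortcuts of Ref. [7] rely on mean-field theory. Rigorous speed limits [8] constrain transport, but not the energy left after loading. To our knowledge, no loading protocol for this model has been shown to keep its advantage in a large cloud.

In this paper we show that harmonic trap shaping does not keep it, and we construct a protocol that does. There are three results.

1. At every coupling, redistribution sets a floor on the heating until the ramp time is of order $N$. For harmonic traps we find its sharp deep-lattice value (Theorem 1).
2. At strong coupling, the heating splits into this floor and a local term (Theorem 2).
3. Our protocol removes the floor and gives the local term its optimal decay (Theorem 3).

We use units in which $\hbar$, twice the mass, and the lattice wave number equal one. Energies are then in units of $E_r$ and the lattice period is $\pi$. The Hamiltonian of Ref. [1] becomes

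$$H(t)=\sum_j\big[p_j^2+V_0(t)\cos^2x_j+W(y_j,t)\big]+g\sum_{i<j}\delta(x_i-x_j),\tag{1}$$

with $0<g\le\infty$ and $y=x/\pi N$. In this coordinate a filling profile $n(y)$, in atoms per site, has $\int n\,dy=1$. The final trap is $W_f=\kappa y^2$, so its frequency scales as $1/N$ and the shape of the cloud stays fixed. The gas starts in the ground state of $H(0)$. The heating is $q=[E(t_R)-E_0]/N$, where $E(t)=\langle H(t)\rangle$ and $E_0$ is the final ground-state energy.

A *protocol* consists of:

- a nondecreasing ramp $V_0(t)$ from $0$ to $V_f>0$;
- a trap $W=\kappa(t)y^2+B(y,t)$ running from $W_i$ to $W_f$, with $\kappa(t)\ge\kappa_{\min}>0$ and $B$ continuous and supported in a fixed interval of $y$.

Both are continuously differentiable in time, and $\int(|\dot\kappa|+\|\dot B\|_\infty)dt$ has a fixed bound. The protocols of Ref. [1] have $B=0$. Constants $C,c>0$ may depend on these bounds and on the end points, but not on $N$, $t_R$ or $g$.

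## II. Method

Let $\mathcal T$ be the kinetic energy and $g\mathcal C$ the interaction energy. The initial energy is at most that of impenetrable bosons. Gronwall's inequality applied to $\dot E=\langle\partial_tH\rangle$ then gives, at all times,

$$\mathcal T+g\mathcal C+\Big\langle\sum_j y_j^2\Big\rangle\le CN.\tag{2}$$

The continuity equation and the Cauchy–Schwarz inequality give, for $\varphi$ Lipschitz or $\varphi=y^2$,

$$\Big|\frac{d}{dt}\Big\langle\sum_j\varphi(y_j)\Big\rangle\Big|\le\frac{2}{\pi N}\Big\langle\sum_j\varphi'(y_j)^2\Big\rangle^{1/2}\mathcal T^{1/2}\le C_\varphi.\tag{3}$$

This is an elementary speed limit of the type studied in Ref. [8].

### A. Local density bounds

We first put the local density approximation in a form valid for all states. The argument is a standard box decomposition, as in Ref. [9].

Let $E(m,\ell)$ be the ground-state energy of $m$ atoms on $\ell$ lattice periods, with hard walls and no trap. It is subadditive. Hence [10] the limit $e(n)=\lim_\ell E(\lfloor n\ell\rfloor,\ell)/\ell$ exists, is convex, and satisfies $E(m,\ell)\ge\ell e(m/\ell)$.

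The pressure $P(\mu)=\sup_n[\mu n-e(n)]$ vanishes for $\mu\le0$. It is finite because $e$ is at least the Lieb–Liniger energy, which grows superlinearly. Subscripts $i$ and $f$ refer to $V_0=0$ and $V_0=V_f$.

**Lemma 1.** Let $H_{\rm lat}$ be (1) without the trap, and let $\lambda(y)$ be continuous with compact support. Uniformly over $N$-atom states,

$$\langle H_{\rm lat}\rangle\ge\Big\langle\sum_j\lambda(y_j)\Big\rangle-N\!\int\! P(\lambda(y))\,dy-o(N).$$

*Proof.* Cover the line by boxes of $\ell+\ell'$ periods, displaced by $\ell$ periods. Choose functions $\chi_\alpha$ supported in these boxes with $\sum\chi_\alpha^2=1$ and $\sum\chi_\alpha'^2\le C/\ell'^2$.

For each $\alpha$ there is a state, of indefinite atom number, whose reduced density matrices are the original ones multiplied by $\chi_\alpha$ in every variable [11]. Summed over $\alpha$, these states reproduce the potential energy. Their kinetic energy exceeds $\mathcal T$ by at most $CN/\ell'^2$. Their interaction energy is at most $g\mathcal C$, since $\sum\chi_\alpha^4\le1$.

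In box $\alpha$, the operator $H_{\rm lat}-\sum_j\lambda(y_j)$ is at least $-(\ell+\ell')P(\max_\alpha\lambda)$, the maximum being over that box. Sum over boxes and let $N$, $\ell$, $\ell'$ tend to infinity in this order. ∎

For a trap $W$, choose $\mu$ so that $n(y)=P'(\mu-W(y))$ has unit mass. The ground-state energy per atom then tends to

$$\mu-\int P(\mu-W)\,dy=\int[e(n)+Wn]\,dy.\tag{4}$$

The lower bound is Lemma 1 with $\lambda=(\mu-W)_+$. The upper bound follows by filling hard-wall boxes according to a step approximation of $n$.

For the final trap we write $\lambda_f=\mu_f-\kappa y^2$ and $n_f=P_f'(\lambda_f)$, which is defined almost everywhere. We denote the value (4) by $E_*$.

At $V_0=0$ the Bethe ansatz gives, for $\mu=e_i'(n)$ [12],

$$\frac{d\mu}{d(n^2)}=Z(k_0)^{-4},\qquad n=\frac12\int_{-k_0}^{k_0}Z\,dk,\qquad Z(k)=1+\int_{-k_0}^{k_0}\frac{dk'}{2\pi}\frac{g\,Z(k')}{(k-k')^2+g^2/4}.$$

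Shifting the interval to $[-2k_0,0]$ shows that every term of the Neumann series for $Z(k_0)$ increases with $k_0$. So does $n$. Therefore **$\mu$ is a strictly increasing, concave function of $n^2$**. At $g=\infty$ it equals $n^2$.

In particular $P_i$ is continuously differentiable, and the initial profile $n_i=P_i'(\mu_i-W_i)$ is continuous. Apply Lemma 1 with $\lambda=(\mu_i-W_i)_++\vartheta\varphi$, compare with (4), and let $\vartheta\to0^\pm$. For continuous $\varphi$ of compact support this yields

$$N^{-1}\Big\langle\sum_j\varphi(y_j)\Big\rangle_{t=0}\to\int\varphi\,n_i\,dy.\tag{5}$$

### B. Fermionization at finite coupling

Following the Bose–Fermi mapping [13], let $A=\prod_{i<j}\mathrm{sgn}(x_j-x_i)$ and $\Phi=A\psi$, where $\psi$ is the bosonic wave function. Since $\Phi$ is antisymmetric, its one-body density matrix obeys $0\le\gamma\le1$ and $\mathrm{Tr}\,\gamma=N$. It has the same density as $\psi$.

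At $g=\infty$, $\Phi$ describes free fermions with Hamiltonian $h(t)=p^2+V_0\cos^2x+W$. At finite $g$ it jumps where two atoms meet. The next lemma controls these jumps uniformly in $N$.

**Lemma 2.**

(a) For $\tau(p)=\min(p^2,k_c^2)$, every state satisfies $\mathcal T+g\mathcal C\ge\mathrm{Tr}\,\tau\gamma-Ck_c^3N/g$.

(b) Let $b(t)$ be self-adjoint, with $i\dot b=[h,b]$ and $\|(1+p^2+y^2)b\|\le C$. Then $|\frac{d}{dt}\mathrm{Tr}\,b\gamma|\le CNg^{-1/2}$ during loading.

*Proof.* Write $X=(x_3,\dots,x_N)$. Let $D_j$ be the derivative away from the planes $x_i=x_j$, so that $\|D_j\Phi\|^2=\mathcal T/N$. The jump $J(x,X)$ of $\Phi$ at $x_1=x_2=x$ has modulus $2|\psi|$. Thus $\|J\|^2=8\mathcal C/[N(N-1)]$.

Let $a$ be a one-body operator whose kernel satisfies $\|a(x,\cdot)\|_2\le M$ for all $x$. If $\Xi(x',x,X)$ is antisymmetric in $(x',X)$, the Pauli principle gives

$$\int dx\,dX\,\Big|\int a(x,x')\,\Xi(x',x,X)\,dx'\Big|^2\le\frac{M^2\|\Xi\|^2}{N-1}.\tag{6}$$

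The distribution $(\partial_1-D_1)\Phi$ consists of $N-1$ equivalent jump terms. If $pa$ is bounded, Cauchy–Schwarz and (6) with $\Xi=\Phi$ give

$$N\,|\langle a_1\Phi,(\partial_1-D_1)\Phi\rangle|\le M\sqrt{8N\mathcal C},\tag{7}$$

where $a_j$ acts on atom $j$.

(a) Take $a=p-\mathrm{sgn}(p)(p^2-k_c^2)_+^{1/2}$. Then $2pa-a^2=\tau$ and $M^2=Ck_c^3$. Expanding $\|(-iD_1-a_1)\Phi\|^2\ge0$ and using (7) gives $\mathcal T\ge\mathrm{Tr}\,\tau\gamma-2M\sqrt{8N\mathcal C}$. Add $g\mathcal C$ and minimize over $\mathcal C$.

(b) By the Sobolev inequality, the kernels of $b$ and $pb$ have $M\le C$. The function $\zeta=A\sum_ib_i\Phi$ is symmetric and is $H^1$ in each ordered sector. It lies in the form domain of $H$, and

$$\frac{d}{dt}\mathrm{Tr}\,b\gamma=\mathrm{Tr}\,\dot b\gamma-2\,\mathrm{Im}\langle\psi,H\zeta\rangle .$$

The quadratic form contains three kinds of terms.

- *Contact terms.* On $x_1=x_2$ the function $(b_1+b_2)\Phi$ vanishes, being antisymmetric and continuous there. The terms with $i\ge3$ are real because $b$ is self-adjoint.
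- *Terms where $h$ and $b$ act on the same atom.* They sum to $\mathrm{Tr}\,hb\gamma$, up to the error (7) with $a=pb$. The contribution of this trace cancels $\mathrm{Tr}\,\dot b\gamma$.
- *Terms where they act on different atoms.* The potential parts are real. In the kinetic parts, $D_2b_1\Phi=b_1D_2\Phi-b(x_1,x_2)J(x_2,X)$. The first piece contributes a real number. By (6) with $\Xi=D_2\Phi$, the second contributes at most $M\sqrt{8\mathcal T\mathcal C}$ after summing over the $N(N-1)$ pairs.

The derivative is thus at most $C\sqrt{\mathcal C}\,(\sqrt N+\sqrt{\mathcal T})$, and (2) finishes the proof. ∎

## III. Homogeneous system

We first choose the ramp profile, for $g=\infty$ and no trap. At filling $n$ the initial Fermi sea is $|p|<n$. Let $u_p(t)$ be the state evolved from $e^{ipx}$, with inner products taken as averages over one period. We use three functions of $p$:

- $\bar\varepsilon(p)$, the energy of $u_p(t_R)$;
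- $S(p)$, its weight in the lowest band;
- $\varepsilon(p)$, the final dispersion in the extended zone.

All three are even. We have $e_f(n)=\int_0^n\varepsilon\,dp$, and the excess energy per site is $\int_0^n(\bar\varepsilon-\varepsilon)\,dp$.

At unit filling the gap opens from zero. A linear ramp gives a defect density of order $t_R^{-1/2}$ [14], and an optimized power law gives $(\ln t_R)/t_R$ [15]. For the Ising chain, numerical optimal control reaches $1/t_R$ [16], and a light-cone bound of the same order is known [17]. In the spirit of locally adiabatic schedules [18], we use

$$V_0(t)=\frac1{t_R}\Big[\Big(1-\frac{\beta t}{t_R}\Big)^{-3}-1\Big],\qquad\beta=1-(1+V_ft_R)^{-1/3}.\tag{8}$$

**Proposition.** Let $t_R\ge1$.

(a) For the ramp (8) and fixed $n_{\max}<2$, $\int_0^{n_{\max}}|\bar\varepsilon-\varepsilon|\,dp\le C/t_R$.

(b) For every nondecreasing ramp, $\int_0^1(1-S)\,dp\ge c/t_R$.

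*Proof.* (a) Put $k=|p-1|$. At quasimomentum $p$, follow the eigenvalue $\epsilon(V_0)$ that starts at $p^2$. It is the lowest one for $p<1$ and the second for $p>1$. Its distance from the other eigenvalues satisfies

$$\Delta\ge c\,(k+V_0).$$

Near $k=V_0=0$ this follows from the two-level splitting $(16k^2+V_0^2/4)^{1/2}+O(V_0^2)$. Elsewhere it follows by compactness. Indeed, Bloch levels can cross only at integer quasimomentum, the lowest level at $p=0$ is simple, and at $p=1$ the first gap is open and the third level lies strictly higher.

Let $v(V_0)$ be the normalized eigenvector with real Fourier coefficients, and $G$ the reduced resolvent. Primes denote $\partial/\partial V_0$, so $v'=-G\cos^2\!x\,v$. As in the usual adiabatic expansion [19], put $\xi=\dot V_0Gv'$. Direct substitution gives

$$(i\partial_t-h)\,e^{-i\int\epsilon\,dt}(v+i\xi)=-e^{-i\int\epsilon\,dt}\,\dot\xi .$$

We measure errors in the $H^1$ norm. The evolution is bounded in this norm, since it raises the energy of a normalized state by at most $V_f$. From $L^2$ to $H^1$ we have $\|G\|\le C/\Delta$ and $\|G'\|\le C/\Delta^2$.

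The ramp (8) obeys $\dot V_0=F(V_0)=3\beta t_R^{-2}(1+t_RV_0)^{4/3}$. By Duhamel's formula, $u_p(t_R)$ differs from $e^{-i\int\epsilon\,dt}v$ by at most

$$C\Big[\frac{F}{\Delta^2}\Big|_{0}+\frac{F}{\Delta^2}\Big|_{V_f}+\int_0^{V_f}\Big(\frac{F'}{\Delta^2}+\frac F{\Delta^3}\Big)dV_0\Big].$$

For $kt_R\ge1$ we have $F\le3t_R^{-2/3}(k+V_0)^{4/3}$ and $F'\le4t_R^{-2/3}(k+V_0)^{1/3}$. The error is therefore at most $C(kt_R)^{-2/3}$.

Since $v$ is an eigenvector, the energy is quadratic in the error, and $|\bar\varepsilon-\varepsilon|\le C(kt_R)^{-4/3}$. For $kt_R<1$ the difference is bounded. Integration over $p$ proves (a).

(b) The states $u_1$ and $u_{-1}$ are orthogonal, share their quasimomentum, and are related by parity. Hence $S(1)\le1/2$.

The periodic function $e^{-ipx}u_p$ evolves with $(p-i\partial_x)^2+V_0\cos^2x$. For $0\le p\le1$ its kinetic energy stays below $1+V_f$. By Duhamel's formula, its $p$-derivative at $t_R$ has norm at most $2t_R\sqrt{1+V_f}$. The projector on the lowest band is Lipschitz in $p$ because the final gap is open. Thus $\sqrt{S(p)}\le2^{-1/2}+Ct_R(1-p)$, and $1-S\ge1/4$ on an interval of length $c/t_R$. ∎

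## IV. Trap effects

We now include the trap, at arbitrary coupling. The cost of keeping a profile $n$ in the final potential is

$$Q[n]=\int[e_f(n)+\kappa y^2n]\,dy-E_*=\int[e_f(n)-\lambda_fn+P_f(\lambda_f)]\,dy.$$

The last integrand is nonnegative. It vanishes almost everywhere only for $n=n_f$.

**Theorem 1.**

(a) For every $g$, any protocols with fixed $W_i$ and $t_R/N\to0$ satisfy
$$\liminf_{N\to\infty}q\ge Q[n_i].$$
More precisely, for each $\epsilon>0$ there is $\theta>0$ such that $t_R\le\theta N$ implies $\liminf q\ge Q[n_i]-\epsilon$.

(b) Fix $\kappa$ and $g_0>0$. As $V_f\to\infty$, uniformly in $g\ge g_0$,
$$\inf_{W_i\ \rm harmonic}Q[n_i]\ge\Big(\frac1{\pi^2}-\frac1{12}\Big)\kappa-o(1),\tag{9}$$
with equality at $g=\infty$.

In this limit the target is a unit-filling Mott insulator with trap energy $\kappa/12$ per atom. The floor (9) is thus a fraction $12/\pi^2-1$ of that energy.

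*Proof.* (a) Let $\lambda$ be Lipschitz with compact support, and let $W_0$ exceed $W_f$ on the support of $n_i$. The function $\varphi=\lambda+\min(W_f,W_0)$ is Lipschitz and constant at large $|y|$. Lemma 1 gives

$$E(t_R)\ge\Big\langle\sum_j\varphi(y_j)\Big\rangle_{t_R}-N\!\int\! P_f(\lambda)\,dy-o(N).$$

By (3), the expectation differs from its initial value by at most $C_\varphi t_R$. With (5),

$$\liminf q\ge\int[\lambda n_i-P_f(\lambda)+\kappa y^2n_i]\,dy-E_*-C_\varphi\limsup\frac{t_R}N.$$

Let $\lambda$ approximate, boundedly and in $L^1$, a subgradient of $e_f$ at $n_i(y)$. Then $\int[\lambda n_i-P_f(\lambda)]$ approaches $\int e_f(n_i)$, which proves (a).

(b) Let $\varepsilon_0$ and $\varepsilon_0+w$ be the edges of the lowest band. They are the Neumann and Dirichlet ground-state energies of one well, cut at the barrier tops. Let $2\varepsilon_0+U$ be the Neumann energy of two atoms in that well at coupling $g_0$.

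As $V_f\to\infty$, the width $w$ vanishes exponentially in $\sqrt{V_f}$. Also $U\propto g_0V_f^{1/4}\to\infty$, since on the oscillator scale the contact term is a small perturbation of a gapped problem.

For $m\ge2$ atoms in the well, share each one-body term among the $m-1$ pairs containing that atom. This bounds the energy below by $m\varepsilon_0+mU/2$. Decoupling the wells therefore gives

$$e_f(n)\ge\varepsilon_0n+\tfrac U2(n-1)_+,\qquad e_f(1)\le\varepsilon_0+w.$$

Put $\delta n=\int(n-1)_+dy$. Every profile has $\int y^2n\ge(1-\delta n)^3/12\ge1/12-\delta n/4$. For $U\ge\kappa/2$, comparison with the flat unit-filling profile yields

$$\varepsilon_0+\frac\kappa{12}\le E_*\le\varepsilon_0+\frac\kappa{12}+w.\tag{10}$$

Consequently

$$Q[n]\ge\frac U2\,\delta n+\kappa\int y^2n\,dy-\frac\kappa{12}-w.$$

Since $U\to\infty$, it suffices to show that harmonic profiles obey $\int y^2n\ge\pi^{-2}-o(1)$ uniformly as $\delta n\to0$.

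By Sec. II A, for such a profile $n^2$ is a convex, nonincreasing function of $y^2$. Let $n_1=\min(n(0),1)$, and define $y_1\ge0$ by $n(y_1)=n_1$. Consider the semicircle

$$s(y)=[n_1^2-\alpha(y^2-y_1^2)]_+^{1/2},$$

with $\alpha$ chosen so that $s$ and $n$ have equal mass on $|y|>y_1$.

The difference between $n^2$ and the bracket is convex in $y^2$ and vanishes at $y_1$. Because the masses agree, it cannot be positive for all $y>y_1$. Hence $n\ge s$ for $|y|<y_1$, $n\le s$ on some range $y_1<|y|<y_2$, and $n\ge s$ beyond. It follows that

$$\int y^2n\,dy\ge\int y^2s\,dy=\frac{(\int s\,dy)^3}{\pi^2s(0)^2}.$$

On $|y|<y_1$ we have $1\le s\le n$. Thus $1-\delta n\le\int s\le1$ and $\int(s-1)_+\le\delta n$. For a semicircle this forces $s(0)\le1+o(1)$, which proves (9).

At $g=\infty$ the harmonic profiles are semicircles. The one with peak filling one has $\int y^2n=\pi^{-2}$ and $e_f(n)\le(\varepsilon_0+w)n$. By (10) it attains the bound. ∎

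The proof uses the dynamics only through the bound on $\mathcal T$. Theorem 1 therefore also covers protocols that lower the coupling during the ramp, as in Ref. [2], with $n_i$ evaluated at the initial coupling.

## V. Reducing heating by trap shaping

At strong coupling the floor is the only obstacle added by the trap. In this section $n=(\mu_i-W_i)_+^{1/2}$ is the initial profile at $g=\infty$. The quantities $Q$, $P_f$, $\lambda_f$, $n_f$ and $E_*$ also refer to $g=\infty$. Define the local term

$$R=\int dy\int_0^{n(y)}(\bar\varepsilon-\varepsilon)\,dp.$$

**Theorem 2.** For every fixed protocol and $1\le g\le\infty$,

$$\limsup_{N\to\infty}\big|q-Q[n]-R\big|\le C\big(g^{-1/6}+t_R^{1/2}g^{-1/4}\big).$$

In particular $q\to Q[n]+R$ at $g=\infty$.

*Proof.* We use coherent states [20] and count the atoms outside a reference Fermi sea, as in the method of Ref. [21].

*Step 1: the reference state.* Take a real, even, smooth $\chi$ of compact support with $\int\chi^2=1$. Put $\chi_z(x)=\ell^{-1/2}\chi((x-z)/\ell)$ and $f_{zp}=\chi_ze^{ipx}$. With $d\nu=dz\,dp/2\pi$ and $\Omega=\{|p|<n(z/\pi N)\}$, let

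$$\Gamma=\int_\Omega|f_{zp}\rangle\langle f_{zp}|\,d\nu .$$

Then $0\le\Gamma\le1$ and $\mathrm{Tr}\,\Gamma=N$. Evolve $\Gamma$ with $h(t)$ and set $\mathcal D(t)=N-\mathrm{Tr}\,\Gamma(t)\gamma(t)$. We let $N\to\infty$ first and $\ell\to\infty$ afterwards.

*Step 2: the initial state.* Fix $k_c>\max n$ and put $\sigma=\tau(p)+W_i-\mu_i$, so that $\Omega=\{\sigma<0\}$. The function $\varrho=\langle f_{zp},\gamma(0)f_{zp}\rangle$ lies in $[0,1]$ and integrates to $N$.

Smearing with $\chi$ changes the average of $\tau+W_i$ by $O(1/\ell)+o(1)$ per atom. Use Lemma 2(a) for a lower bound on $E(0)$, and $\Gamma$ as a fermionic trial state for an upper bound. With $\eta=C(1/g+1/\ell)+o(1)$ we obtain

$$\int\sigma\varrho\,d\nu-N\eta\le E(0)-\mu_iN\le\int_\Omega\sigma\,d\nu+N\eta .$$

Since $\sigma(\varrho-1_\Omega)\ge0$, it follows that

$$\int|\sigma|\,|\varrho-1_\Omega|\,d\nu\le2N\eta,\qquad \frac{E(0)}N=\int\Big(\frac{n^3}3+W_in\Big)dy+O(\eta).\tag{11}$$

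The part of $\Omega$ with $|\sigma|<\sigma_0$ has measure at most $CN\sqrt{\sigma_0}$. Taking $\sigma_0=\eta^{2/3}$ gives

$$\mathcal D(0)=\int_\Omega(1-\varrho)\,d\nu=\frac12\int|\varrho-1_\Omega|\,d\nu\le CN\eta^{1/3}.$$

Because $|W_f-W_i|\le C(1+|\sigma|)$, we also get

$$N^{-1}\mathrm{Tr}\,(W_f-W_i)\gamma(0)=\int(W_f-W_i)\,n\,dy+O(\eta^{1/3}).\tag{12}$$

*Step 3: propagation.* We have $\Gamma=\int dz\,\chi_z\,1(|p|<n)\,\chi_z$. Commuting $p^2$ through $\chi_z$ and applying Cauchy–Schwarz shows $\|(1+p^2+y^2)\Gamma\|\le C$ for $N\ge\ell\ge1$.

The inequality $p^2y^2+y^2p^2\ge-2/(\pi N)^2$ makes the graph norms of $h(t)$ and $p^2+y^2$ equivalent, uniformly in $N$. Along the evolution, the logarithmic growth rate of $\|(h+C)f\|$ is at most $C(\dot V_0+|\dot\kappa|+\|\dot B\|_\infty)$. The bound on $\Gamma$ therefore persists, and Lemma 2(b) gives

$$\mathcal D(t)\le CN(\eta^{1/3}+t_Rg^{-1/2}).$$

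Write $\gamma-\Gamma=\gamma(1-\Gamma)-(1-\gamma)\Gamma$. Cauchy–Schwarz bounds the trace norm of each term by $\sqrt{N\mathcal D}$, so

$$\|\gamma(t)-\Gamma(t)\|_1\le CN(\eta^{1/3}+t_Rg^{-1/2})^{1/2}.\tag{13}$$

*Step 4: the work.* The energy changes by

$$E(t_R)-E(0)=\int\dot V_0\,\mathrm{Tr}(\cos^2\!x\,\gamma)\,dt+\int\mathrm{Tr}(\partial_tW\,\gamma)\,dt .$$

Approximate $\dot B$ uniformly by Lipschitz functions. By (3), the second integral equals $\mathrm{Tr}\,(W_f-W_i)\gamma(0)+o(N)$, which is given by (12). In the first integral we replace $\gamma$ by $\Gamma$, at the cost of $V_f$ times (13).

Under the trap-free evolution, $\|(x-z)^2f_{zp}(t)\|$ stays bounded for fixed $\ell$ and $t_R$, uniformly on $\Omega$. On this scale the trap tends to a constant as $N\to\infty$. By Duhamel's formula it then contributes only a phase.

The trap-free expectation of $\cos^2x$ in $f_{zp}(t)$ is periodic in $z$. Averaging over a period removes the interference between different momenta. What remains is $\langle u_{p'},\cos^2\!x\,u_{p'}\rangle$ averaged over the momentum distribution of the packet, which concentrates at $p'=p$ as $\ell\to\infty$. Moreover

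$$\int\dot V_0\,\langle u_p,\cos^2\!x\,u_p\rangle\,dt=\bar\varepsilon(p)-p^2.$$

Together with (11) and (12), this gives

$$\frac{E(t_R)}N\to\int dy\Big[\int_0^n\bar\varepsilon\,dp+\kappa y^2n\Big]=E_*+Q[n]+R,$$

up to the error stated in the theorem.

*Step 5: the final ground state.* We have $E_0\le NE_*+o(N)$, because the energy increases with $g$. For the converse, apply Lemma 2(a) to the final ground state with $k_c=g^{1/4}$.

Let $\Pi$ project on $|p|\le k_c$, and put $\gamma'=\Pi\gamma\Pi$. Then $\mathrm{Tr}(1-\Pi)\gamma\le CN/k_c^2$, and hence $\|\gamma-\gamma'\|_1\le CN/k_c$. With $\lambda=(\lambda_f)_+$ we have $W_f\ge\mu_f-\lambda$, so

$$E_0\ge\mu_fN+\mathrm{Tr}\,(p^2+V_f\cos^2x-\lambda)\gamma'-CNg^{-1/4}.$$

The proof of Lemma 1 at $g=\infty$ applies to any $0\le\gamma'\le1$ of trace at most $N$. It bounds the trace below by $-N\int P_f(\lambda)-o(N)$. Thus $E_0/N\ge E_*-Cg^{-1/4}-o(1)$. ∎

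Theorem 2 dictates the trap. At $g=\infty$ the target profile $n_f$ is the integrated density of states at energy $\lambda_f(y)$, so it is continuous and known from band theory. If its support is $[-y_f,y_f]$, choose

$$W_i(y)=\kappa\max(y^2,y_f^2)-n_f(y)^2,\qquad W(y,t)=W_i+\frac t{t_R}(W_f-W_i).\tag{14}$$

The initial trap is flat wherever the target has a Mott plateau, and it gives $n=n_f$.

**Theorem 3.** Let $\max n_f<2$ and $t_R\ge1$.

(a) For $g\ge1$, the ramp (8) with the trap (14) achieves
$$\limsup_{N\to\infty}q\le C\big(t_R^{-1}+g^{-1/6}+t_R^{1/2}g^{-1/4}\big).$$
This is $C/t_R$ at $g=\infty$. At finite $g$, the choice $t_R=g^{1/6}$ gives $O(g^{-1/6})$.

(b) Suppose the target has a Mott plateau, that is, $\mu_f>\varepsilon_0+w$. At $g=\infty$ every protocol has $\lim q\ge c/t_R$, where $c$ depends only on $V_f$ and $\kappa$.

(c) Let the target coupling be any $g_0>0$ for which $U\ge\kappa/2$. Loading as in (a) at $g=\infty$ and then switching to $g_0$ achieves $\limsup q\le C/t_R+w$.

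The hypothesis $\max n_f<2$ allows both kinds of target studied in Ref. [1]: a unit-filling Mott core, and a superfluid core with filling above one.

*Proof.* (a) Here $Q=0$, and $R\le C/t_R$ by part (a) of the Proposition. Apply Theorem 2.

(b) For any protocol, $\lim q=\int I(y)\,dy$ with

$$I=\int_0^{n}(\bar\varepsilon-\lambda_f)\,dp+P_f(\lambda_f).$$

At each quasimomentum the occupied states $u_p$ are orthonormal, so $I\ge0$ by the Pauli principle.

On a set of $y$ of positive measure, $\lambda_f$ lies in the first gap at a distance at least $d>0$ from both edges. There, each hole in the lowest band and each atom above it costs at least $d$.

Consider a quasimomentum $p\in(-1,1)$. If $u_p$ is occupied, it puts weight $1-S(p)$ above the gap. If it is not, no state with that quasimomentum is occupied, and there is a full hole. In both cases the cost is at least $d\,[1-S(p)]$. Hence $I\ge d\int_0^1(1-S)\,dp$ on this set, and part (b) of the Proposition applies.

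(c) The wave function vanishes at contact, so the switch leaves its energy unchanged. The ground-state energy per atom drops by at most $w+o(1)$, since (10) holds for both couplings. ∎

## VI. Discussion and Outlook

The results separate two time scales. Bands open locally, in a time that does not depend on $N$. The density profile changes only in a time of order $N$. Between these scales the cloud keeps its initial shape, and a harmonic trap cannot make that shape flat. This does not conflict with Ref. [1], where the longer ramps last many times $N$ in our units. It shows that harmonic protocols must be slowed in proportion to $N$ to get below the floor.

In a deep lattice the advantage of the new protocol is unbounded. Every harmonic protocol with $t_R\ll N$ leaves at least about $0.018\,\kappa$ per atom, at any coupling. Equations (8) and (14) leave $C/t_R$ for impenetrable bosons, and an amount that vanishes with $1/g$ at finite coupling. If the interaction can be tuned, any target coupling is reached up to the exponentially small bandwidth $w$. The design needs only single-particle band theory.

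Several questions remain open. Our statements are asymptotic in $N$ and the constants are not optimized, so they give no numerical prediction for 12 or 16 atoms. As in Ref. [1], we assume that the gas starts in the ground state of the initial trap. We have not shown that the heating tends to zero at a fixed moderate coupling, and the exponent $1/6$ is probably not sharp. The optimality of $1/t_R$ is proved only for monotone ramps at $g=\infty$. The argument for Theorem 1(a) uses little beyond repulsion and particle conservation, and we expect it to extend to higher dimensions, fermions and mixtures.
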